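\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ex}{\mathrm{Exact}}

\begin{document}

\title[Exact approximation beyond the convergence case]{Hausdorff measures of exactly approximable sets beyond the convergence case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Tian, Wang and Wu determined the Hausdorff $f$-measure of the set of points exactly approximable by a well-distributed system, assuming that the associated Khintchine series converges. We remove this assumption. In its place appears a growth condition on $f$, which reduces to theirs in the convergence case and is optimal up to the value of one constant. It follows that the exact set and the well approximable set always have the same Hausdorff dimension, and that they have the same Hausdorff measures only when the series converges.

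For locally Poisson families we find the constant and prove a zero--infinity law that includes the critical case. This determines $\HH^f(\Ex(\psi))$ for every non-increasing $\psi(q)=o(q^{-2})$, and it settles the divergence case for systems of linear forms in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\psi:\R^+\to\R^+$ be non-increasing. Denote by $W(\psi)$ the set of $x\in[0,1]$ for which $|x-p/q|<\psi(q)$ has infinitely many solutions $(p,q)$, and put
\[
\Ex(\psi):=W(\psi)\setminus\bigcup_{0<c<1}W(c\psi).
\]
Jarn\'ik \cite{J31} showed that this set is non-empty whenever $\psi(q)=o(q^{-2})$. Under the same condition it has the Hausdorff dimension of $W(\psi)$. This is due to Bugeaud and Moreira \cite{BM11}, after Bugeaud \cite{B03} had treated regular functions with $\sum q\psi(q)<\infty$. The dimension theory was extended to metric spaces by Bandi, Ghosh and Nandi \cite{BGN23}, to vectors by Bandi and de Saxc\'e \cite{BS23}, and to matrices by He, Li and Wang \cite{HLW26}.

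Hausdorff measures give finer information. Building on earlier work of Tan, Tian and Zhou for power functions $f$, Tan, Tian, Wang and Wu \cite{TTWW} showed that $\Ex(\psi)$ obeys the same zero--infinity law as $W(\psi)$, provided that $\sum q\psi(q)<\infty$. They deduced this from a theorem on well-distributed systems. They also conjectured that, for such systems, the exact set and the well approximable set have the same Hausdorff dimension and the same Hausdorff $f$-measures.

This paper deals with the rest of Jarn\'ik's range, where the series diverges. Almost every point then lies in infinitely many of the balls to be avoided, so their removal is no longer a small perturbation. The closest earlier work in this range is that of Simmons \cite{S18}. He determined the Hausdorff $f$-measure of the complement of $W(\psi)$, and of its analogue for matrices, outside a critical case. His theorem gives upper bounds for the size of exact sets. Our main task is to prove lower bounds.

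\subsection{The general framework and the main results}
Let $(X,d)$ be a compact metric space and $Q\subset X$ a countable set. Let $R:Q\to(0,1]$ be such that $\{\xi:R(\xi)\ge t\}$ is finite for each $t>0$. For $\phi:\R^+\to\R^+$ write
\begin{align*}
W(Q,R,\phi)&:=\{x\in X: d(x,\xi)<\phi(R(\xi))\text{ for infinitely many }\xi\in Q\},\\
E(Q,R,\phi)&:=W(Q,R,\phi)\setminus\bigcup_{0<c<1}W(Q,R,c\phi).
\end{align*}
Our assumptions on $X$ and $(Q,R)$ are those of \cite{TTWW}; they are recalled in Definitions \ref{d:reg} and \ref{d:wd}. With $\delta$ the dimension of $X$, put
\[
F_\phi(r):=\int_r^1\Big(\frac{\phi(t)}{t}\Big)^{\delta}\,\frac{dt}{t}.
\]
This function is bounded if and only if
\begin{equation}\label{conv}
\sum_{\xi\in Q}\phi(R(\xi))^\delta<\infty .
\end{equation}

\begin{thm}\label{A}
Let $(X,d,\mu)$ be $\delta$-regular and let $(Q,R)$ be well-distributed relative to $(\rho,u)$. There is a constant $C>0$, depending only on $\delta$ and on the constants in \eqref{ahl} and \eqref{sep}, with the following property. Let $\phi$ be non-decreasing with $\phi(r)/r\to0$ as $r\to0$. Let $f$ be a dimension function such that $r^{-\delta}f(r)$ is non-increasing,
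\begin{equation}\label{div}
\sum_{n=1}^\infty\frac{f(\phi(u_n))}{\rho(u_n)^\delta}=\infty,
\end{equation}
and
\begin{equation}\label{growth}
\lim_{r\to0}r^{-\delta}f(r)\,e^{-CF_\phi(r)}=\infty .
\end{equation}
Then $\HH^f(E(Q,R,\phi)\cap B)=\infty$ for every ball $B\subset X$.
\end{thm}

If \eqref{conv} holds, then \eqref{growth} says that $r^{-\delta}f(r)\to\infty$, and we recover \cite[Theorem 1.1]{TTWW}. (The monotonicity of $r^{-\delta}f(r)$ is not in the statement there, but it is used in the proof.) Theorem \ref{A} decides the conjecture mentioned above.

\begin{cor}\label{conj}
Let $X$, $(Q,R)$ and $\phi$ be as in Theorem \ref{A}, and write $E=E(Q,R,\phi)$ and $W=W(Q,R,\phi)$.
\begin{enumerate}
\item We have $\HH^s(E)=\HH^s(W)$ for all $0<s<\delta$. In particular $\dim_{\HH}E=\dim_{\HH}W$.
\item The equality $\HH^f(E)=\HH^f(W)$ holds for all dimension functions with $r^{-\delta}f(r)$ non-increasing and unbounded if and only if \eqref{conv} holds.
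\end{enumerate}
\end{cor}

When \eqref{conv} fails, well-distribution alone does not determine the measure of $E$; see Remark \ref{noconv}. An exact law holds once the probability of meeting one of the approximating balls is known asymptotically in most small cubes. We call such families \emph{locally Poisson}. The precise notion is Definition \ref{d:poi}. It also covers neighbourhoods of resonant sets other than points, and it involves no separation condition.

\begin{thm}\label{B}
Let $E$ be the exact set of a locally Poisson family with intensity $F$ in a compact Ahlfors $\delta$-regular space. For an arbitrary dimension function $f$, put
\[
L:=\liminf_{r\to0}\frac{\log(r^{-\delta}f(r))}{F(r)} .
\]
If $L<1$, then $\HH^f(E)=0$. If $L\ge1$, then $\HH^f(E\cap B)=\infty$ for every ball $B$.
\end{thm}

On the real line the two theorems together cover the whole of Jarn\'ik's range.

\begin{thm}\label{line}
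Let $\psi$ be non-increasing with $\psi(q)=o(q^{-2})$, and let $f$ be a dimension function with $f(r)/r$ non-increasing. Then $\HH^f(\Ex(\psi))=\infty$ if
\[
\sum_{q=1}^\infty qf(\psi(q))=\infty
\qquad\text{and}\qquad
\liminf_{N\to\infty}\frac{\log\big(N^2f(N^{-2})\big)}{\sum_{q\le N}q\psi(q)}\ge\frac{12}{\pi^2},
\]
and $\HH^f(\Ex(\psi))=0$ otherwise.
\end{thm}

For example, let $\psi(q)=1/(q^2\log q)$ and $f(r)=r(\log\frac1r)^s$ with $s>0$. Then $\HH^f(W(\psi))=\infty$ for every $s$, whereas $\HH^f(\Ex(\psi))$ is zero for $s<12/\pi^2$ and infinite for $s\ge12/\pi^2$. Theorem \ref{line} also shows that \eqref{growth} has the right form: for the rationals, Theorem \ref{A} holds with $C=6/\pi^2$ and with no smaller constant.

Now let $m,n\ge1$. Fix norms on $\R^m$ and $\R^n$ (on $\R$, the absolute value), and let $v$ and $v'$ be the volumes of their unit balls. Let $W_{m,n}(\psi)$ be the set of $A\in[0,1]^{m\times n}$ such that
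\[
|Aq+p|<|q|\,\psi(|q|)
\]
for infinitely many $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$, and define $\Ex_{m,n}(\psi)$ as before.

\begin{thm}\label{mat}
Let $\psi$ be non-increasing. Suppose that $\theta(s):=s^{m+n}\psi(s)^m$ tends to $0$ as $s\to\infty$ and that $\int_1^\infty\theta(s)\,ds/s=\infty$. Put
\begin{equation}\label{Fmat}
F(r):=\eta\int_1^{r^{-m/(m+n)}}\theta(s)\,\frac{ds}{s},\qquad \eta:=\frac{n\,v\,v'}{2\zeta(m+n)} .
\end{equation}
For a dimension function $f$, let $L=\liminf_{r\to0}\log(r^{-mn}f(r))/F(r)$. Then
\[
\HH^f(\Ex_{m,n}(\psi))=\begin{cases}0&\text{if }L<1,\\ \infty&\text{if }L\ge1.\end{cases}
\]
\end{thm}

The constant $\eta$ and, up to normalization, the quantity $L$ come from \cite[Theorem 1.4]{S18}. When $\theta$ is non-increasing, that theorem says that the complement of $W_{m,n}(\psi)$ has measure zero if $L<1$ and infinite measure if $L>1$; it leaves $L=1$ undecided. For such $\psi$ it implies the zero half of Theorem \ref{mat}. What Theorem \ref{mat} adds is the infinite half, including $L=1$, and the weaker monotonicity assumption. We do not treat the convergence case for $mn>1$.

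Several tools are borrowed. Cantor sets built from thin annuli are used in \cite{B03,BGN23,TTWW}. The enlargement of balls in Lemma \ref{hit} is that of the Mass Transference Principle \cite{BV06}. Estimating the surviving proportion block by block along a tree of cubes is the strategy of \cite{S18}, and the recurrence inequality in Definition \ref{d:poi} is modelled on \cite{EMM}.

Section 2 contains definitions and counting lemmas. Theorem \ref{A} and its corollary are proved in Section 3, and Theorem \ref{B} in Section 4. Section 5 contains the applications.

\section{Preliminaries}

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $r(B)$ for the radius of $B$. The notation $a\ll b$ means that $a/b$ is bounded above by a constant.

\subsection{Hausdorff measure}
A \emph{dimension function} is a continuous non-decreasing function $f:\R^+\to\R^+$ with $f(r)\to0$ as $r\to0$. The measure $\HH^f$ is defined by covering with balls and summing $f$ of the radii. We use the mass distribution principle in the following form. If a non-zero finite measure $\nu$ is carried by $K$, and $\nu(B(x,t))=o(f(t))$ uniformly in $x$ as $t\to0$, then $\HH^f(K)=\infty$.

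\begin{lem}\label{slow}
Suppose that $G(r)\to\infty$ as $r\to0$. Then there is a non-increasing unbounded function $h\ge1$ such that $h\le G$ near $0$ and $r^\delta h(r)$ is a dimension function.
\end{lem}

\begin{proof}
Choose $t_j>0$ with $t_{j+1}\le e^{-1/\delta}t_j$ and $G\ge j+1$ on $(0,t_j]$. Put $h(t_j)=j$, interpolate linearly in $\log(1/r)$, and let $h=1$ on $[t_1,\infty)$. The slopes are at most $\delta$, so $r^\delta h(r)$ is non-decreasing and tends to $0$ with $r$.
\end{proof}

\subsection{Well-distributed systems}

\begin{de}\label{d:reg}
Let $\mu$ be a Borel probability measure on $X$. The space is \emph{Ahlfors $\delta$-regular} if there are $a_1,a_2>0$ such that
\begin{equation}\label{ahl}
a_1r^\delta\le\mu(B(x,r))\le a_2r^\delta
\end{equation}
for all $x$ and all small $r$. It is \emph{$\delta$-regular} if, in addition, for all $x$, all small $r$ and all $\epsilon\in(0,1)$, some $y$ satisfies $(1-\epsilon)r\le d(x,y)<r$.
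\end{de}

\begin{de}\label{d:wd}
Let $u_n$ decrease to $0$ with $u_n/u_{n+1}$ bounded. Let $\rho$ be non-decreasing and \emph{$u$-regular}: $\rho(r)\le r$ for small $r$, and $\rho(u_{n+1})/\rho(u_n)$ eventually stays in a compact subset of $(0,1)$. Put $J_u(n)=\{\xi\in Q:u_{n+1}\le R(\xi)<u_n\}$. The system $(Q,R)$ is \emph{well-distributed} relative to $(\rho,u)$ if there are $c_*,\kappa\in(0,1]$ such that
\begin{equation}\label{sep}
d(\xi,\xi')\ge c_*\min\{R(\xi),R(\xi')\}\qquad(\xi\ne\xi'),
\end{equation}
and such that, for every small ball $B$ and all $n$ large in terms of $B$,
\begin{equation}\label{ubi}
\mu\Big(B\cap\bigcup_{\xi\in J_u(n)}B(\xi,\rho(u_n))\Big)\ge\kappa\mu(B).
\end{equation}
\end{de}

For the rest of this subsection and in Section 3, let $X$, $(Q,R)$ and $\phi$ be as in Theorem \ref{A}, and write
\[
r_\xi:=\phi(R(\xi)),\qquad B_\xi:=B(\xi,r_\xi).
\]
Since $\phi(r)=o(r)$, we have $F_\phi(r)=o(\log\frac1r)$, and $F_\phi(r)-F_\phi(\Gamma r)\to0$ for each fixed $\Gamma>0$. The next lemma uses only \eqref{ahl} and \eqref{sep}.

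\begin{lem}\label{count}
\begin{enumerate}
\item Let $\epsilon>0$ and let $r_\xi$ be small in terms of $\epsilon$. If $\xi'\ne\xi$, $r_{\xi'}\le r_\xi$ and $B_{\xi'}\cap B_\xi\ne\emptyset$, then $R(\xi')\le2r_\xi/c_*$ and $r_{\xi'}\le\epsilon r_\xi$.
\item Let $\Gamma\ge1$. For $x\in X$, small $s$ and $0<t\le\Gamma s$,
\[
\sum_{\xi\in B(x,\Gamma s),\ t\le R(\xi)\le\Gamma s}r_\xi^\delta\ \ll_\Gamma\ s^\delta\big(F_\phi(t)-F_\phi(4\Gamma s)\big).
\]
\item Let $r$ be small, let $t<r$, and let $I$ be a Borel set of diameter at most $r$. Let $\NN(x)$ be the number of $\xi$ with $t\le R(\xi)\le r$ and $x\in B_\xi$. Then
\[
\int_I\NN(\NN-1)\,d\mu\ll r^\delta\big(F_\phi(t)-F_\phi(8r)\big)^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $d(\xi,\xi')<2r_\xi<c_*R(\xi)$, so the minimum in \eqref{sep} is $R(\xi')$. Hence $R(\xi')\le2r_\xi/c_*$ and $r_{\xi'}\le\phi(2r_\xi/c_*)=o(r_\xi)$.

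(2) Let $w=2^jt\le\Gamma s$ with $j\ge0$. The points with $w\le R(\xi)<2w$ are $c_*w$-separated, so the ball contains $\ll_\Gamma(s/w)^\delta$ of them. Each has $r_\xi\le\phi(2w)$, and $(\phi(2w)/w)^\delta\ll F_\phi(2w)-F_\phi(4w)$. Now sum over $j$.

(3) The integral is at most $2\sum_\xi\sum_{\xi'}\mu(B_{\xi'})$. Here both points have $R$-value in $[t,r]$, the ball $B_\xi$ meets $I$, and $\xi'$ is as in (1). By (1), and by (2) with $s=r_\xi$, the inner sum is $\ll r_\xi^\delta(F_\phi(t)-F_\phi(8r))$. Apply (2) again with $s=r$ and $\Gamma=2$.
\end{proof}

Condition \eqref{ubi} is used only through the following case of a theorem of Beresnevich, Dickinson and Velani.

\begin{lem}[{\cite[Corollary 2]{BDV06}}]\label{bdv}
Let $\varphi:\R^+\to\R^+$ be non-decreasing with $\varphi(r)\to0$ as $r\to0$. If $\sum_n(\varphi(u_n)/\rho(u_n))^\delta=\infty$, then $\mu(W(Q,R,\varphi))=1$.
\end{lem}

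The indexing in \cite{BDV06} differs from ours by a shift, which is harmless because $\rho(u_n)/\rho(u_{n+1})$ is bounded. For large $n$ we have
\begin{equation}\label{compare}
F_\phi(u_{n+1})-F_\phi(u_n)\ll(\phi(u_n)/u_n)^\delta\le(\phi(u_n)/\rho(u_n))^\delta .
\end{equation}
So if $F_\phi$ is unbounded, then $\mu(W(Q,R,c\phi))=1$ for every $c>0$, and \eqref{conv} fails by the Borel--Cantelli lemma. If $F_\phi$ is bounded, then \eqref{conv} holds by Lemma \ref{count}(2).

\subsection{Locally Poisson families}
Here $X$ is only assumed to be compact and Ahlfors $\delta$-regular. Fix $\lambda\in(0,1)$ and call the numbers $\lambda^j$, $j\ge1$, \emph{scales}. Fix nested finite Borel partitions $\D_r$ of $X$, one for each scale $r$, and a constant $C_0\ge1$ such that every \emph{cube} $I\in\D_r$ satisfies
\[
\operatorname{diam}I\le C_0r,\qquad \mu(I)\ge r^\delta/C_0 .
\]
In our applications these are the usual $b$-adic cubes.

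Consider a countable family of pairs $(e_\alpha,r_\alpha)$, where $e_\alpha:X\to[0,\infty)$ is $1$-Lipschitz, $r_\alpha>0$, and $\{\alpha:r_\alpha\ge t\}$ is finite for each $t>0$. Put
\[
W_c:=\{x:e_\alpha(x)<cr_\alpha\text{ for infinitely many }\alpha\},\qquad E:=W_1\setminus\bigcup_{0<c<1}W_c .
\]
We call $E$ the \emph{exact set} of the family. The choice $e_\xi=d(\cdot,\xi)$, $r_\xi=\phi(R(\xi))$ gives $E(Q,R,\phi)$.

Let $F:(0,1]\to[0,\infty)$ be non-increasing and unbounded, with $F(\lambda r)-F(r)\to0$ as $r\to0$. Given $\tau>0$ and a scale $r$, let $r^*$ be the largest scale with $F(r^*)\ge F(r)+\tau$. Then
\begin{equation}\label{star}
F(r^*)-F(r)\to\tau\quad\text{and}\quad r^*/r\to0\qquad(r\to0).
\end{equation}
Given also $M\ge1$, define for $I\in\D_r$
\[
H_c(I):=\{x\in I: e_\alpha(x)<cr_\alpha\text{ for some $\alpha$ with }Mr^*<r_\alpha\le Mr\}.
\]

\begin{de}\label{d:poi}
The family is \emph{locally Poisson with intensity $F$} if there are constants $m,V_0>0$ and a function $V\ge0$ on the cubes with the following two properties.
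\begin{enumerate}
\item[(R)] (Recurrence) As $r'/r\to0$, uniformly in the scale $r$ and in $I\in\D_r$,
\[
\sum_{J\in\D_{r'},\ J\subset I}\mu(J)V(J)\le\big(V_0+o(1)V(I)\big)\mu(I).
\]
\item[(P)] (Hitting probability) For each $T>0$ there is $C_T$ such that, for all fixed $c,\tau\in(0,1]$ and $M\ge1$,
\[
c^m\tau-C_T\tau^2-o(1)\le\frac{\mu(H_c(I))}{\mu(I)}\le c^m\tau+o(1)
\]
as $r\to0$, uniformly over $I\in\D_r$ with $V(I)\le T$.
\end{enumerate}
\end{de}

The function $V$ detects the exceptional cubes. For the rationals, these are the intervals lying very close to a fraction with small denominator.

\section{Proof of Theorem \ref{A}}

We use two kinds of steps. An avoiding step passes to smaller balls that miss the $B_\xi$, and it loses a constant factor each time $F_\phi$ grows by a constant. A hitting step passes to thin annuli around points $\xi$ whose balls meet no larger ball still to be avoided. Because of this choice, the hitting step needs no bound on the total measure of the $B_\xi$.

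\subsection{The two steps}
Fix $\epsilon_0\in(0,1/20)$ such that $\mu(B(y,2\epsilon_0r))\le\frac14\mu(B(x,r/2))$ for all $x,y$ and all small $r$. A \emph{refinement} of $B=\bar B(x,r)$ is a finite family of closed balls $B_i\subset\bar B(y_i,s_i)$ such that the balls $B(y_i,4s_i)$ are pairwise disjoint subsets of $B$ and
\begin{equation}\label{fill}
\sum_is_i^\delta\ge r^\delta/C_1 .
\end{equation}
The constant $C_1>1$ is supplied by the next two proofs. It depends only on $\delta,a_1,a_2$.

\begin{lem}[Avoiding step]\label{avoid}
There is $\tau>0$, depending only on $\delta,a_1,a_2,c_*$, with the following property. Let $r$ be small, $r'\le\epsilon_0r$ and $F_\phi(r')-F_\phi(r)\le\tau$. Then $\bar B(x,r)$ has a refinement with $r(B_i)=s_i=r'$ such that no $B_i$ meets a ball $B_\xi$ with $\epsilon_0r'<r_\xi\le\epsilon_0r$.
\end{lem}

\begin{proof}
Remove from $B(x,r/2)$ the balls $B(\xi,r_\xi+r')$ with $\epsilon_0r'<r_\xi\le\epsilon_0r$. Their radii are at most $2\epsilon_0r$, so only points $\xi\in B(x,r)$ matter. By \eqref{sep}, at most one of these has $R(\xi)>2r/c_*$, and it removes at most a quarter of the measure. The others satisfy $r'\le r_\xi/\epsilon_0\le R(\xi)\le2r/c_*$ and $r_\xi+r'\le2r_\xi/\epsilon_0$. By Lemma \ref{count}(2) they remove measure
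\[
\ll r^\delta\big(F_\phi(r')-F_\phi(8r/c_*)\big)\le r^\delta(\tau+o(1)).
\]
For small $\tau$ and $r$, at least half of $B(x,r/2)$ therefore remains. A maximal $8r'$-separated subset $\{y_i\}$ of the remainder has $\gg(r/r')^\delta$ elements. Take $B_i=\bar B(y_i,r')$.
\end{proof}

\begin{lem}[Hitting step]\label{hit}
Let $f_0$ be a dimension function satisfying \eqref{div}, with $r^{-\delta}f_0(r)$ non-increasing. Let $0<\epsilon<1$ and let $r$ be small in terms of $\epsilon$. Then $B=\bar B(x,r)$ has a refinement with $y_i=\xi_i\in Q$ and $r_{\xi_i}\le s_i\le\epsilon_0r$ such that:
\begin{enumerate}
\item $r(B_i)=\epsilon r_{\xi_i}/4$ and $B_i\subset B_{\xi_i}\setminus B(\xi_i,(1-\epsilon)r_{\xi_i})$;
\item $B_i$ meets no $B_\xi$ with $\xi\ne\xi_i$ and $\epsilon_0r(B_i)<r_\xi\le\epsilon_0r$;
\item $(s_i/r)^\delta\le(4/\epsilon)^\delta f_0(r(B_i))/f_0(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
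Let $Q_r=\{\xi\in Q:r_\xi\le\epsilon_0r\}$. For $\xi\in Q_r$ put
\[
s_\xi:=\epsilon_0r\Big(\frac{f_0(r_\xi)}{f_0(\epsilon_0r)}\Big)^{1/\delta}.
\]
This is a non-decreasing function of $r_\xi$, and $r_\xi\le s_\xi\le\epsilon_0r$. By Lemma \ref{bdv}, the balls $B(\xi,s_\xi)$, $\xi\in Q_r$, cover almost all of $X$.

Call $\xi\in Q_r$ \emph{maximal} if $B_\xi$ meets no $B_{\xi'}$ with $\xi'\in Q_r\setminus\{\xi\}$ and $r_{\xi'}\ge r_\xi$. If $\xi$ is not maximal, then such a $\xi'$ exists, and $r_{\xi'}\ge2r_\xi$ by Lemma \ref{count}(1). Repeating this, we reach a maximal point $\hat\xi$ after finitely many moves. Summing the geometric series gives $d(\xi,\hat\xi)\le3r_{\hat\xi}$. Hence $B(\xi,s_\xi)\subset B(\hat\xi,4s_{\hat\xi})$.

The balls $B(\xi,4s_\xi)$ with $\xi$ maximal therefore cover almost all of $B(x,r/2)$. Those that meet $B(x,r/2)$ lie in $B$. The $5r$ covering lemma and \eqref{ahl} give a finite disjoint subfamily $B(\xi_i,4s_i)$, with $s_i=s_{\xi_i}$, that satisfies \eqref{fill}.

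Choose $z_i$ with $(1-\frac{2\epsilon}3)r_{\xi_i}\le d(z_i,\xi_i)<(1-\frac\epsilon3)r_{\xi_i}$, and let $B_i=\bar B(z_i,\epsilon r_{\xi_i}/4)$. This gives (1). Suppose that $\xi\in Q_r\setminus\{\xi_i\}$ and that $B_\xi$ meets $B_{\xi_i}$. Then $r_\xi<r_{\xi_i}$ by maximality, so $r_\xi\le\epsilon_0\epsilon r_{\xi_i}/4$ by Lemma \ref{count}(1). This gives (2). Finally, (3) follows from $f_0(\epsilon_0r)\ge\epsilon_0^\delta f_0(r)$ and $f_0(r_{\xi_i})\le(4/\epsilon)^\delta f_0(r(B_i))$.
\end{proof}

\subsection{Cantor subset construction}
Put $C:=\tau^{-1}\log C_1$, and let $f$ be as in Theorem \ref{A}. We first choose a dimension function $f_0(r)=r^\delta h(r)$ satisfying \eqref{div}, with $h$ non-increasing and unbounded, such that
\begin{equation}\label{f0}
f_0(r)e^{CF_\phi(r)}\le f(r)\quad\text{for small }r.
\end{equation}
If $F_\phi$ is bounded, take a small constant multiple of $f$. Otherwise apply Lemma \ref{slow} to the function in \eqref{growth}. In that case $f_0$ satisfies \eqref{div} by \eqref{compare}, because $h\ge1$.

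Start with a small closed ball inside the ball given in the theorem, and give it mass $1$. Whenever a ball $B$ is refined, divide its mass $\nu(B)$ among the $B_i$ in proportion to $s_i^\delta$. By \eqref{fill},
\begin{equation}\label{mass}
\nu(B_i)\le C_1\nu(B)\,(s_i/r(B))^\delta .
\end{equation}
We keep track of the quantity
\[
P(B):=\frac{\nu(B)}{f_0(r(B))\,e^{CF_\phi(r(B))}} .
\]
An avoiding step from radius $r$ to radius $r'$ gives
\[
P(B_i)\le C_1e^{-C(F_\phi(r')-F_\phi(r))}\,\frac{h(r)}{h(r')}\,P(B).
\]
We choose $r'$ as follows.
\begin{itemize}
\item If $F_\phi$ is unbounded, let $F_\phi(r')=F_\phi(r)+\tau$. Then $r'\le\epsilon_0r$ because $r$ is small, and $P(B_i)\le P(B)h(r)/h(r')$.
\item If $F_\phi$ is bounded, take $r'\le\epsilon_0r$ with $h(r')\ge2C_1h(r)$. Then $F_\phi(r')-F_\phi(r)\le\tau$ because $r$ is small, and $P(B_i)\le P(B)/2$.
\end{itemize}
In both cases $P$ decreases to $0$ under repeated avoiding steps. By \eqref{mass} and Lemma \ref{hit}(3), a hitting step with $\epsilon=2^{-l}$ gives $P(B_i)\le C_12^{(l+2)\delta}P(B)$.

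Stage $l\ge1$ is applied to each of the finitely many balls left by the previous stage. We perform avoiding steps until $C_12^{(l+2)\delta}P\le2^{-l}$ and the radius is small enough for Lemma \ref{hit} with $\epsilon=2^{-l}$. We then perform that hitting step. As a result,
\begin{equation}\label{Psmall}
P\le2^{-l}\ \text{ on the balls left by stage $l$ and on all their descendants.}
\end{equation}
Let $K$ be the resulting Cantor set and $\nu$ the resulting probability measure on it.

We check that $K\subset E(Q,R,\phi)$. Let $z\in K$, and let $t_0>t_1>\cdots$ be the radii of the balls of the construction that contain $z$. The intervals $(\epsilon_0t_{j+1},\epsilon_0t_j]$ partition $(0,\epsilon_0t_0]$. If $r_\xi$ lies in an interval belonging to stage $l$, then $d(z,\xi)\ge(1-2^{-l})r_\xi$ by Lemmas \ref{avoid} and \ref{hit}. Each stage concerns finitely many $\xi$, so $z\notin W(Q,R,c\phi)$ for $c<1$. On the other hand, each hitting step places $z$ in a ball $B_\xi$, and the radii of these balls tend to $0$. So $z\in W(Q,R,\phi)$.

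\subsection{Measure of a general ball}
By \eqref{f0} and \eqref{Psmall}, $\nu$ has no atoms. It is therefore enough to consider a ball $A=B(x,t)$ containing at least two points of $K$. Let $B$ be the last ball of the construction that contains $A\cap K$, and put $r=r(B)$.

The ball $A$ meets at least two members of the refinement of $B$. If it meets $B_i$, then it also contains a point outside $B(y_i,4s_i)$. Hence $3s_i\le2t$ and $B(y_i,s_i)\subset B(x,3t)$. These balls are disjoint, so the sum of the corresponding $s_i^\delta$ is $\ll t^\delta$. Put $t'=\min\{t,r\}$. Using \eqref{mass}, the trivial bound $\nu(A)\le\nu(B)$ and \eqref{f0}, we get
\[
\nu(A)\ll\nu(B)(t'/r)^\delta=P(B)\,t'^{\,\delta}h(r)e^{CF_\phi(r)}\le P(B)f_0(t')e^{CF_\phi(t')}\le P(B)f(t).
\]
The balls left by stage $l$ are finitely many disjoint compact sets. So for $t$ small in terms of $l$, the ball $B$ is one of them or one of their descendants, and $P(B)\le2^{-l}$. Thus $\nu(B(x,t))=o(f(t))$ uniformly in $x$, and $\HH^f(K)=\infty$. This proves Theorem \ref{A}. \qed

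\subsection{Proof of Corollary \ref{conj}}
By \eqref{sep}, $\#J_u(n)\ll u_n^{-\delta}\le\rho(u_n)^{-\delta}$ for large $n$. If the series in \eqref{div} converges, then covering by the balls $B_\xi$ gives $\HH^f(E)=\HH^f(W)=0$. If it diverges and \eqref{growth} holds, then both measures are infinite. Condition \eqref{growth} holds for $f(r)=r^s$ with $s<\delta$, since $F_\phi(r)=o(\log\frac1r)$. Under \eqref{conv} it holds for every $f$ as in (2). This proves (1) and one half of (2).

Suppose that \eqref{conv} fails. Then $\mu(W)=1$ and $\mu(E)=0$ by the remarks after Lemma \ref{bdv}. Hence $E\subset\limsup B(x_i,t_i)$ for some sequence of balls with $\sum t_i^\delta<\infty$. Choose $G$ with $G(t)\to\infty$ as $t\to0$ and $\sum t_i^\delta G(t_i)<\infty$. Let $f(r)=r^\delta h(r)$ be given by Lemma \ref{slow}. Then $\HH^f(E)=0$ and $\HH^f(W)=\infty$. \qed

\begin{rem}\label{noconv}
Suppose that \eqref{conv} fails, and let $f$ be any dimension function with $r^{-\delta}f(r)\to\infty$. Then some well-distributed subsystem $Q'\subset Q$ has $\HH^f(E(Q',R,\phi))=\infty$. So a zero law requires more than well-distribution.

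To see this, run the construction with $C=0$, using avoiding steps in which nothing is removed and $h(r')\ge2C_1h(r)$. As before, $\HH^f(K)=\infty$. The balls left by stage $l$ have total measure $\ll2^{-l\delta}$, so $\mu(K)=0$. Let $Q'$ consist of the points used in hitting steps together with all $\xi$ such that $B_\xi\cap K=\emptyset$. In a hitting step we have $K\cap B_{\xi_i}\subset B_i$, and so $K\subset E(Q',R,\phi)$. The balls discarded from \eqref{ubi} lie within $\phi(u_n)+\rho(u_n)$ of the compact null set $K$. Hence \eqref{ubi} holds for $Q'$ with $\kappa/2$.
\end{rem}

\section{Proof of Theorem \ref{B}}

\subsection{The case $L<1$}\label{zero}
Let $c'\in(0,1)$ satisfy $L<c'^{\,m}$. We show that $\HH^f(X\setminus W_{c'})=0$. This suffices, since $E\subset X\setminus W_{c'}$.

Choose $c\in(0,c')$ and $\gamma>0$ with $\max\{L,0\}<c^m-3\gamma$. Put $M=C_0/(c'-c)$ and $T=2V_0/\gamma$, and then choose $\tau\in(0,1/4]$ with $C_T\tau<\gamma$. The set $X\setminus W_{c'}$ is the union, over all sufficiently small scales $t_0$, of the sets
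\[
Z=\{x:e_\alpha(x)\ge c'r_\alpha\text{ whenever }r_\alpha\le Mt_0\}.
\]
Fix such a $t_0$ and put $t_{j+1}=t_j^*$. Define
\[
S_j=\sum\mu(I),\qquad U_j=\sum\mu(I)V(I),
\]
where both sums run over the cubes $I\in\D_{t_j}$ that meet $Z$.

Let $J\in\D_{t_{j+1}}$ be contained in $I\in\D_{t_j}$. Then $J$ cannot meet both $Z$ and $H_c(I)$. Indeed, if $r_\alpha>Mt_{j+1}$, then $e_\alpha$ varies on $J$ by at most $C_0t_{j+1}<(c'-c)r_\alpha$. The cubes counted in $S_j$ with $V>T$ have total measure at most $U_j/T$. So (P) and (R) give
\[
S_{j+1}\le S_j-(c^m-\gamma)\tau\,(S_j-U_j/T),\qquad U_{j+1}\le V_0S_j+U_j/4 .
\]
For $Y_j=S_j+(2\tau/T)U_j$ it follows that
\[
Y_{j+1}\le\big(1-(c^m-2\gamma)\tau\big)S_j+\frac34\cdot\frac{2\tau}TU_j\le\big(1-(c^m-2\gamma)\tau\big)Y_j .
\]
By \eqref{star}, $F(t_j)=(\tau+o(1))j$. Hence $S_j\ll e^{-(c^m-3\gamma)F(t)}$ for $t_{j+1}<t\le t_j$. For such $t$, a cube $I\in\D_{t_j}$ is covered by $\ll(t_j/t)^\delta\ll\mu(I)t^{-\delta}$ balls of radius $t$. Therefore
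\[
\HH^f(Z)\ll\liminf_{t\to0}\,t^{-\delta}f(t)\,e^{-(c^m-3\gamma)F(t)}=0 .
\]

\subsection{The case $L\ge1$: Cantor subset construction}
The definition of $E$ only requires us to avoid the sets $\{e_\alpha<cr_\alpha\}$ with $c$ tending to $1$, as slowly as we please. For fixed $c$ this costs a factor of about $e^{c^mF}$. The saving over $e^F$ pays for the occasional hits, and it is the reason why $L=1$ is enough.

Put $T_0=8V_0$. For $l\ge1$ let
\[
c_l=1-2^{-l},\qquad\kappa_l=c_{l+1}^m,\qquad\Delta_l=c_{l+1}^m-c_l^m,\qquad M_l=2^{l+1}C_0 .
\]
Choose $\tau_l\in(0,1/8]$ so small that
\[
C_{T_0}\tau_l\le\Delta_l/4,\qquad 1-(\kappa_l-\Delta_l/2)\tau_l\ge e^{-\kappa_l\tau_l},
\]
and put $T_l=\max\{T_{l-1},8V_0/(\Delta_l\tau_l)\}$. In stage $l$ we form $r^*$ and $H_c(I)$ with the parameters $\tau_l$ and $M_l$.

Let $I\in\D_r$ satisfy $V(I)\le T_l$, with $r$ small in terms of $l$. Its \emph{children} are the cubes $J\in\D_{r^*}$ contained in $I$. By (R) and Markov's inequality, the children with $V(J)>T_l$ occupy a proportion at most $\Delta_l\tau_l/4$ of $I$. Those with $V(J)>T_0$ occupy a proportion at most $1/4$. Together with (P), this gives three possible steps.
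\begin{enumerate}
\item[(a)] Keep the children that meet $I\setminus H_{c_l}(I)$ and have $V\le T_l$. Their proportion is at least $1-(c_l^m+\Delta_l/2)\tau_l\ge e^{-\kappa_l\tau_l}$.
\item[(b)] Keep the children that meet $I\setminus H_{c_l}(I)$ and have $V\le T_0$. Their proportion is at least $1/2$.
\item[(c)] If $V(I)\le T_0$, keep the children that meet $H_{c_{l+1}}(I)\setminus H_{c_l}(I)$ and have $V\le T_l$. Their proportion is at least
\[
\Delta_l\tau_l-C_{T_0}\tau_l^2-\Delta_l\tau_l/4-o(1)\ge\Delta_l\tau_l/4 .
\]
\end{enumerate}
Choose $s_l\in(0,1/(lM_l))$ so small that these bounds and $F(r^*)\le F(r)+1$ hold for all scales $r\le s_l$, and
\begin{equation}\label{fbig}
f(t)\ge l\,t^\delta e^{\kappa_{l+1}F(t)}\qquad(0<t\le s_l).
\end{equation}
The last requirement can be met because $\kappa_{l+1}<1\le L$ and $F(t)\to\infty$.

By (R), there are a scale $t_0\le s_1$ and a cube $I_0\in\D_{t_0}$ with $V(I_0)\le T_0$ whose closure lies in the given ball. Put $\nu(I_0)=\mu(I_0)$. At each step we apply the same rule to all current cubes, and we divide the mass of a cube among the children kept in proportion to $\mu$. Let $t_j$ be the scale after $j$ steps, and let $D_j$ be the largest value of $\nu(I)/\mu(I)$ on the cubes kept at that scale.

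We arrange that stage $l$ begins with
\begin{equation}\label{start}
t_j\le s_l,\qquad V\le T_l\text{ on all current cubes},\qquad D_j\le e^{\kappa_lF(t_j)} .
\end{equation}
This is true for $l=1$. Step (a) preserves \eqref{start}, since it increases $F$ by at least $\tau_l$. Repeat it until $t_j\le s_{l+1}$ and
\[
e^{(\kappa_{l+1}-\kappa_l)F(t_j)}\ge\frac8{\Delta_l\tau_l}.
\]
Then finish the stage with one step (b) and one step (c). These two steps multiply $D_j$ by at most $8/(\Delta_l\tau_l)$, so \eqref{start} now holds for $l+1$. Moreover, every step $t_j\to t_{j+1}$ of stage $l$ satisfies
\begin{equation}\label{dens}
D_{j+1}\le e^{\kappa_{l+1}F(t_{j+1})}\le e^{1+\kappa_{l+1}F(t_j)} .
\end{equation}

Each infinite nested chain of kept cubes determines one point, which lies in all their closures. Let $K$ be the set of these points. The masses define a measure on the chains, and we denote its image on $K$ by $\nu$.

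We check that $K\subset E$. Let $z\in K$, let $t_j\to t_{j+1}$ be a step of stage $l$, and suppose that $r_\alpha\in(M_lt_{j+1},M_lt_j]$. In the chain defining $z$, the cube of scale $t_{j+1}$ contains a point where $e_\alpha\ge c_lr_\alpha$. Hence
\[
e_\alpha(z)\ge c_lr_\alpha-C_0t_{j+1}\ge(c_l-2^{-l-1})r_\alpha .
\]
The intervals $(M_lt_{j+1},M_lt_j]$ cover $(0,M_1t_0]$, because $M_l$ increases and $M_ls_l\to0$. Each stage concerns finitely many $\alpha$. So $z\notin W_c$ for $c<1$. Step (c) of stage $l$ provides an index $\alpha$ with $r_\alpha\le1/l$ and $e_\alpha(z)<(c_{l+1}+2^{-l-1})r_\alpha=r_\alpha$. So $z\in W_1$.

\subsection{Measure of a general ball}
Let $t_{j+1}<t\le t_j$, where this step belongs to stage $l$. The cubes of scale $t_{j+1}$ whose closures meet $B(x,t)$ lie in $B(x,(1+C_0)t)$. By \eqref{dens} and \eqref{fbig},
\[
\nu(B(x,t))\ll D_{j+1}t^\delta\ll t^\delta e^{\kappa_{l+1}F(t)}\le f(t)/l .
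\]
Since $l\to\infty$ as $t\to0$, we obtain $\HH^f(K)=\infty$. This proves Theorem \ref{B}. \qed

\section{Applications}

\subsection{Systems of linear forms}
Let $\psi$, $\theta$ and $F$ be as in Theorem \ref{mat}, and put $k=m+n$. We take $X=[0,1]^{m\times n}$ with the operator norm, Lebesgue measure and the dyadic cubes, so that $\delta=mn$. The indices $\alpha$ are the pairs $\pm(p,q)$ of primitive vectors of $\Z^k$ with $q\ne0$, and
\[
e_\alpha(A)=|Aq+p|/|q|,\qquad r_\alpha=\psi(|q|).
\]
We discard those $\alpha$ for which $e_\alpha\ge r_\alpha$ on all of $X$. Since $\theta\to0$, we have $F(r/2)-F(r)\to0$ and $F(r)=o(\log\frac1r)$.

For $(x,y)\in\R^m\times\R^n$ put
\[
u_A(x,y)=(x+Ay,y),\qquad g_r(x,y)=(r^{-n/k}x,\ r^{m/k}y).
\]
To the cube $I=A_I+rX$ we attach the unimodular lattice $\Lambda_I=g_ru_{A_I}\Z^k$. Then
\begin{equation}\label{renorm}
g_ru_{A_I+rY}\Z^k=u_Y\Lambda_I\qquad(Y\in X).
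\end{equation}
Let $\ell(\Lambda)$ be the length of a shortest non-zero vector of $\Lambda$.

We use the following case of quantitative non-divergence \cite[Theorem 2.2]{K08}. There is $\sigma=\sigma(m,n)>0$ with this property. Let $\Lambda$ be a unimodular lattice and $t,\omega\in(0,1]$. Suppose that, for each $i$, every subgroup $\Lambda'\subset\Lambda$ of rank $i$ satisfies $\sup_{Y\in X}\operatorname{covol}(g_tu_Y\Lambda')\ge\omega^i$. Then
\begin{equation}\label{qnd}
\mu\{Y\in X:\ell(g_tu_Y\Lambda)<\epsilon\}\ll(\epsilon/\omega)^{2\sigma}\qquad(0<\epsilon\le\omega).
\end{equation}
The goodness hypothesis of that theorem holds because the covolumes are norms of polynomial maps of bounded degree in $Y$. We define $V(I)=\ell(\Lambda_I)^{-\sigma}$.

\begin{lem}\label{R}
The function $V$ satisfies \textup{(R)}.
\end{lem}

\begin{proof}
Let $1\le i<k$. The standard basis vectors $\mathbf e_S$ of $\bigwedge^i\R^k$ are eigenvectors of $g_t$. Let $\pi$ be the coordinate projection onto the span of those for which $S$ contains, or is contained in, $\{1,\dots,m\}$. For $t\le1$ their eigenvalues are at least $t^{-1/k}$.

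A vector fixed by all $u_Y$ lies in this span. Indeed, for $a\le m<b$ it is annihilated by the derivation that replaces $\mathbf e_b$ by $\mathbf e_a$. So it involves no $\mathbf e_S$ with $a\notin S$ and $b\in S$. For $w\ne0$, the span of $\{u_Yw:Y\in X\}$ is invariant under the unipotent group of all $u_Y$, and therefore contains a non-zero fixed vector. Thus $\sup_{Y\in X}\|\pi u_Yw\|$ is a norm in $w$, and
\[
\sup_{Y\in X}\|g_tu_Yw\|\gg t^{-1/k}\|w\| .
\]
By Minkowski's theorem, a subgroup of $\Lambda$ of rank $i$ has covolume $\gg\ell(\Lambda)^i$. So \eqref{qnd} holds with some $\omega\gg\min\{1,t^{-1/k^2}\ell(\Lambda)\}$. Integrating it gives
\[
\int_X\ell(g_tu_Y\Lambda)^{-\sigma}\,dY\ll\omega^{-\sigma}\ll1+t^{\sigma/k^2}\ell(\Lambda)^{-\sigma}.
\]
If $J\subset I$ has side $tr$ and contains $A_I+rY$, then \eqref{renorm} gives $g_tu_Y\Lambda_I=u_{Y'}\Lambda_J$ for some $Y'\in X$. Hence $V(J)\ll\ell(g_tu_Y\Lambda_I)^{-\sigma}$, and (R) follows.
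\end{proof}

\begin{lem}\label{P}
Property \textup{(P)} holds with intensity \eqref{Fmat}, the exponent being the number $m$ of rows.
\end{lem}

\begin{proof}
Fix $T,c,\tau,M$, and let $I\in\D_r$ satisfy $V(I)\le T$. By Mahler's criterion, $\Lambda=\Lambda_I$ lies in a compact set of lattices depending only on $T$. All terms $o(1)$ below are uniform in $I$. Put
\[
\chi(s)=c\,r^{-1}\psi(r^{-m/k}s),\qquad S=\{s>0:Mr^*<\psi(r^{-m/k}s)\le Mr\}.
\]
On the interval $S$, the function $\chi$ is non-increasing and satisfies
\begin{equation}\label{beta}
\chi\le M,\qquad s^k\chi(s)^m=c^m\theta(r^{-m/k}s)\le\beta,
\end{equation}
where $\beta=\sup\{\theta(s):\psi(s)\le Mr\}=o(1)$.

Let $q(r)=\inf\{s:\psi(s)\le Mr\}$. For small $r$ we have $q(r)\le r^{-m/k}$, and
\[
\int_{q(r)}^{r^{-m/k}}\theta(s)\frac{ds}s\le\int_0^1\min\{\beta,M^ms^k\}\frac{ds}s=o(1).
\]
The same holds for $r^*$. The interval $r^{-m/k}S$ has endpoints $q(r)$ and $q(r^*)$, so \eqref{star} gives
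\begin{equation}\label{vol}
\eta\int_Ss^{k-1}\chi(s)^m\,ds=c^m\tau+o(1).
\end{equation}
Let $\NN(Y)$ be the number of pairs $\pm(x,y)$ of primitive vectors of $u_Y\Lambda$ in
\[
\Omega=\{(x,y):|y|\in S,\ |x|<|y|\chi(|y|)\}.
\]
By \eqref{renorm}, $\mu(H_c(I))/\mu(I)=\mu\{Y\in X:\NN(Y)\ge1\}$.

\smallskip
\emph{Step 1: bounded $|y|$.} Fix $s_0$. Suppose that $(p,y)\in\Lambda$, $|y|\le s_0$ and $u_Y(p,y)\in\Omega$ for some $Y\in X$. Then $|p|\ll_M|y|$, and so $|y|\gg_{T,M}1$. There are boundedly many such vectors. Each is relevant for a set of $Y$ of measure $\ll\chi(|y|)^m\ll_{T,M}\beta$. By \eqref{beta}, the range $s\le s_0$ also contributes $o(1)$ to \eqref{vol}. Letting $s_0\to\infty$ slowly enough as $r\to0$, we may therefore replace $S$ by $S\cap(s_0,\infty)$. From now on $a:=\inf S\to\infty$, and hence $\chi\to0$ uniformly on $S$.

\smallskip
\emph{Step 2: the first moment.} For $y\ne0$ and $Y$ uniformly distributed in $X$, let $G(p,y)$ be the density of the random vector $Yy/|y|$ at the point $-p/|y|$. The function $G$ is bounded, homogeneous of degree $0$ and continuous almost everywhere. It vanishes unless $|p|\ll|y|$, and $\int G(p,y)\,dp=|y|^m$. Moreover,
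\[
\mu\{Y:|p+Yy|<|y|\chi(|y|)\}=\int_{|z|<\chi(|y|)}G(p-|y|z,y)\,dz .
\]
By M\"obius inversion, every compactly supported Riemann integrable function $\Phi$ satisfies
\[
t^{-k}\sum_{w\in\Lambda\text{ primitive}}\Phi(w/t)\to\frac1{\zeta(k)}\int\Phi\qquad(t\to\infty),
\]
uniformly on compact sets of lattices. Apply this to continuous upper and lower approximations of $G\cdot1_{\{|y|\le1\}}$, whose integral is $nv'/k$. As $t\to\infty$ and $z\to0$, we get
\[
\frac12\sum_{\substack{(p,y)\in\Lambda\text{ primitive}\\0<|y|\le t}}G(p-|y|z,y)=\Big(\frac{nv'}{2k\zeta(k)}+o(1)\Big)t^k,
\]
and the same holds with $|y|<t$.

Let $Z$ be the set of $z\in\R^m$ for which $\{s\in S:\chi(s)>|z|\}$ is non-empty. For $z\in Z$, this set is an interval with endpoints $a$ and $b_z$, say. By \eqref{beta} and Fubini's theorem,
\[
a^k\operatorname{vol}(Z)\le v\beta,\qquad\int_Z(b_z^k-a^k)\,dz=kv\int_Ss^{k-1}\chi(s)^m\,ds .
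\]
In particular $\int_Zb_z^k\,dz$ is bounded. Using \eqref{vol}, we obtain
\begin{equation}\label{first}
\int_X\NN\,dY=\frac{nv'}{2k\zeta(k)}\int_Z(b_z^k-a^k)\,dz+o\Big(\int_Zb_z^k\,dz\Big)=c^m\tau+o(1).
\end{equation}

\smallskip
\emph{Step 3: the second moment.} We claim that
\begin{equation}\label{second}
\int_X\NN(\NN-1)\,dY\ll_T\tau^2+o(1),
\end{equation}
with a constant independent of $c$, $\tau$ and $M$.

Suppose first that $k=2$. The reduced fractions with $R(p/q)=q^{-2}$ satisfy \eqref{sep}. For $\phi(t)=\psi(t^{-1/2})$ we have $F=(6/\pi^2)F_\phi$. After Step 1, all the fractions counted satisfy $r^*\le R\le r$. So \eqref{second} follows from Lemma \ref{count}(3).

Now let $k\ge3$. We use Margulis's device of thickening the orbit. Let $\mathcal P\subset\mathrm{SL}_k(\R)$ be the group of block lower triangular maps $(x,y)\mapsto(h_1x,h_2x+h_3y)$. Fix a compact neighbourhood $\mathcal V$ of the identity in $\mathcal P$ whose elements change each of $|x|$ and $|y|$ by a factor of at most $2$ whenever $|x|\le|y|$.

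For $j\ge0$, the elements of $\mathcal V$ map the part of $\Omega$ with $2^ja\le|y|<2^{j+1}a$ into one product of two balls. For $j=0$ this product has volume $\ll\beta$. For $j\ge1$, if that part is non-empty, it has volume
\[
\ll(2^ja)^k\chi(2^ja)^m\ll\int_{2^{j-1}a}^{2^ja}s^{k-1}\chi(s)^m\,ds .
\]
Hence $\mathcal V\Omega$ lies in a Borel set $\Omega^+$ of volume $\ll\tau+o(1)$. For each $h\in\mathcal V$, the number $\NN(Y)(\NN(Y)-1)$ is at most the number of ordered pairs of linearly independent vectors in $hu_Y\Lambda\cap\Omega^+$.

The map $(h,Y)\mapsto hu_Y$ is a diffeomorphism from $\mathcal P\times\R^{m\times n}$ onto an open subset of $\mathrm{SL}_k(\R)$. On the compact image of $\mathcal V\times X$, the map $g\mapsto g\Lambda$ is at most $O_T(1)$-to-one. So the image of Haar measure times Lebesgue measure on $\mathcal V\times X$ is $\ll_T$ the invariant probability measure on the space of unimodular lattices. For the latter measure and $k\ge3$, the mean number of ordered linearly independent pairs of lattice vectors in $\Omega^+$ equals $\operatorname{vol}(\Omega^+)^2$, by the Siegel--Rogers formula \cite{R55}. Averaging over $h\in\mathcal V$ proves \eqref{second}.

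Finally, $\NN-\frac12\NN(\NN-1)\le1_{\{\NN\ge1\}}\le\NN$. So (P) follows from \eqref{first} and \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mat}]
Let $\mathcal R$ be the set of $A\in X$ with $Aq\in\Z^m$ for some non-zero $q\in\Z^n$. It has dimension at most $mn-1$ and lies in every $W_{m,n}(c\psi)$. Since $\psi$ is non-increasing, every solution of $|Aq+p|<c|q|\psi(|q|)$ is a multiple of a primitive solution. If $A\notin\mathcal R$, only finitely many multiples of a given vector are solutions, because $\psi\to0$. Hence $\Ex_{m,n}(\psi)=E\setminus\mathcal R$.

By Lemmas \ref{R} and \ref{P}, Theorem \ref{B} applies to $E$. This settles the case $L<1$. If $L\ge1$, replace $f$ by $\min\{f(r),r^{mn-1/2}\}$. The new function still has $L\ge1$, since $F(r)=o(\log\frac1r)$, and it gives $\mathcal R$ measure zero.
\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{mat}, the set $W_{m,n}(\psi)\setminus\bigcap_{c>0}W_{m,n}(c\psi)$ of $\psi$-badly approximable matrices has infinite $f$-measure if $L>0$, and measure zero otherwise. For the first assertion, apply the theorem to $c\psi$ with $c$ small. For the second, apply \S\ref{zero} along a sequence $c'\to0$.
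\end{rem}

\begin{proof}[Proof of Theorem \ref{line}]
Suppose that $\sum q\psi(q)=\infty$. The first condition then holds automatically, because $f(r)\gg r$ near $0$. The result is Theorem \ref{mat} with $m=n=1$, since $\eta=12/\pi^2$ and $\sum_{q\le N}q\psi(q)=\int_1^Ns\psi(s)\,ds+O(1)$.

Suppose that $\sum q\psi(q)<\infty$. If $\sum qf(\psi(q))<\infty$, the natural cover gives measure zero. Otherwise $f(r)/r\to\infty$, so the second condition holds, and we apply Theorem \ref{A}. Let $Q$ be the set of reduced fractions in $[0,1]$, and take $R(p/q)=q^{-2}$, $\phi(t)=\psi(t^{-1/2})$, $u_n=16^{-n}$ and $\rho(r)=r$.

By Dirichlet's theorem, each $x$ satisfies $|x-p/q|<4^{-n-1}/q$ for some reduced fraction with $q\le4^{n+1}$. The fractions with $q\le4^n$ account for a proportion at most $\frac12+o(1)$ of any fixed interval, and \eqref{ubi} follows. The series in \eqref{div} is $\sum16^nf(\psi(4^n))$, which diverges together with $\sum qf(\psi(q))$. Finally, $E(Q,R,\phi)$ and $\Ex(\psi)$ differ by at most a countable set.
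\end{proof}

\subsection{Approximation with restricted denominators}
We finish with the second example treated in \cite{TTWW}. Fix an integer $b\ge2$, and define $\Ex_b(\psi)$ like $\Ex(\psi)$, allowing only the denominators $b^j$ with $j\ge1$.

\begin{thm}
Let $\psi$ be non-increasing with $\theta_j:=b^j\psi(b^j)\to0$, and let $f$ be a dimension function with $f(r)/r$ non-increasing. Then $\HH^f(\Ex_b(\psi))=\infty$ if
\[
\sum_{j=1}^\infty b^jf(\psi(b^j))=\infty\qquad\text{and}\qquad\liminf_{j\to\infty}\frac{\log\big(b^jf(b^{-j})\big)}{\theta_1+\dots+\theta_j}\ge2\Big(1-\frac1b\Big),
\]
and $\HH^f(\Ex_b(\psi))=0$ otherwise.
\end{thm}

\begin{proof}
Let $Q=\Z[1/b]\cap[0,1]$, and put $R(\xi)=b^{-j}$ for the least $j\ge1$ with $b^j\xi\in\Z$. This system is well-distributed with $u_j=b^{-j}$ and $\rho(r)=r$. Put $\phi(t)=\psi(b^j)$ for $b^{-j}\le t<b^{-j+1}$. Then $E(Q,R,\phi)$ and $\Ex_b(\psi)$ differ by at most a countable set, and
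\[
F_\phi(b^{-j})=(1-1/b)(\theta_1+\dots+\theta_j).
\]
If $\sum\theta_j<\infty$, the result follows from Theorem \ref{A} as in the previous proof. Otherwise, by Theorem \ref{B}, it is enough to show that the balls $B_\xi$ are locally Poisson with intensity $2F_\phi$. We take $m=1$, use the $b$-adic intervals, and put
\[
V(I)=\sum_{R(\xi)\ge r}\Big(\frac{R(\xi)}r\Big)^{1/2}w(\xi,I),\qquad w(\xi,I)=\Big(1+\frac{d(\xi,I)}r\Big)^{-2}\qquad(I\in\D_r).
\]
Summing over the subintervals $J\subset I$ of length $r'$ gives $\sum_Jw(\xi,J)\ll w(\xi,I)$. Also, $\sum_{R(\xi)=b^{-i}}w(\xi,I)\ll b^ir$ when $b^{-i}<r$. Therefore
\[
\frac{r'}r\sum_JV(J)\ll\Big(\frac{r'}r\Big)^{1/2}V(I)+\sum_{r'\le b^{-i}<r}(b^ir')^{1/2}\ll\Big(\frac{r'}r\Big)^{1/2}V(I)+1,
\]
which is (R).

To prove (P), let $r=b^{-j}$, $r^*=b^{-j^*}$ and $V(I)\le T$. At most $2M+2$ points with $R(\xi)\ge r$ lie within $Mr$ of $I$. Each of them has $R(\xi)\le T^2(1+M)^4r$, and hence $r_\xi=o(r)$. These points can therefore be ignored.

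Let $i>j$. For small $r$, exactly $(1-1/b)b^ir$ of the balls $B_\xi$ with $R(\xi)=b^{-i}$ meet $I$, and they lie inside $I$. The condition $Mr^*<\psi(b^i)\le Mr$ selects the indices $i\in(j,j^*]$, except for those with $\theta_i\le Mb^{i-j^*}$. Since $\theta_i\to0$, these exceptions contribute $o(1)$ to $\sum\theta_i$. So the selected balls $B(\xi,cr_\xi)$ in $I$ have total length
\[
2c\,(1-1/b)\,r\Big(\sum_{j<i\le j^*}\theta_i+o(1)\Big)=(c\tau+o(1))\,r .
\]
By Lemma \ref{count}(3), the measure of their union falls short of this by $\ll(\tau^2+o(1))r$. This proves (P).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN23} P. Bandi, A. Ghosh and D. Nandi, \emph{Exact approximation order and well-distributed sets}, Adv. Math. 414 (2023); arXiv:2208.14204.

\bibitem{BS23} P. Bandi and N. de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, arXiv:2312.10255.

\bibitem{BDV06} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006), no. 846.

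\bibitem{BV06} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{B03} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.

\bibitem{BM11} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{HLW26} Y. He, B. Li and B. Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.

\bibitem{J31} V. Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem{K08} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. 360 (2008), 6497--6523.

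\bibitem{R55} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{S18} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018), 413--459.

\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, \emph{Hausdorff measures of sets in exact Diophantine approximation}, arXiv:2511.02492.

\end{thebibliography}

\end{document}
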